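\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\calK}{\mathcal K}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf Variation of discrete spectra under general\\[1mm] Schatten class perturbations of\\[2mm] non-negative operators in Krein spaces}
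\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $A$ be a bounded non-negative operator in a Krein space and let $B=A+C$, where $C$ belongs to the Schatten class of order $p$. We show that the discrete eigenvalues of $A$ and $B$ have extended enumerations $(\alpha_n)$ and $(\beta_n)$ with $(\beta_n|\beta_n|-\alpha_n|\alpha_n|)\in\ell^p$. The estimate includes non-real eigenvalues and eigenvalues accumulating at zero. For $1<p<\infty$ nothing else is required of $C$, and for $p=1$ it suffices that $C$ is selfadjoint in the Krein space. The weight and the range of exponents are optimal, and for non-negative $B$ so is the constant.
\end{abstract}

\section{Introduction}

The subject of this note is the displacement of the discrete eigenvalues of a bounded non-negative operator in a Krein space under a perturbation from a Schatten--von Neumann ideal $\frakS_p$. For selfadjoint operators in Hilbert spaces the basic result is due to T.~Kato \cite{k87}: the discrete eigenvalues of the two operators can be paired so that the differences form an $\ell^p$-sequence. Non-selfadjoint perturbations of selfadjoint operators were treated in \cite{kah,g10,h13,g24}. A Krein space version of Kato's theorem was obtained by J.~Behrndt, L.~Leben and F.~Philipp \cite{blp}. For later work on non-negative operators we refer to \cite{blmmt} for rank one perturbations, and to \cite{bpt13,p23,bpt26} for spectral enclosures under bounded and relatively bounded perturbations. We are not aware of a previous improvement of the $\frakS_p$-result in \cite{blp}.

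Let us recall that result. If $\Delta\subset\R$ is a finite union of open intervals, an {\it extended enumeration of discrete eigenvalues in $\Delta$} lists these eigenvalues according to multiplicity and may contain, in addition, boundary points of the essential spectrum lying in $\ol\Delta$. Let $A$ be bounded and non-negative, let $C\in\frakS_p$, $1\le p<\infty$, and put $B=A+C$. By \cite[Theorem~1.1]{blp}, the operators $A$ and $B$ have extended enumerations in $\Delta$ whose difference is in $\ell^p$, provided that
\begin{itemize}
\item $C$ is non-negative,
\item $0$ is not a singular critical point of $C$, and $\ker C=\ker C^2$,
\item $0\notin\ol\Delta$.
\end{itemize}

Here we remove all three conditions. The last one cannot simply be omitted, since near zero a perturbation of size $\veps$ may move eigenvalues by $\sqrt\veps$. We compensate for this by measuring distances after the change of variable
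$$
\vphi(z):=z|z|,\qquad z\in\C.
$$
We call $(\alpha_n)_{n\in\N}$ an {\it extended enumeration for $A$} if it contains each non-zero discrete eigenvalue of $A$ as often as its algebraic multiplicity indicates, and all other terms belong to $\sess(A)\cup\{0\}$. The same definition applies to $B$. Norms and singular values $s_j(\cdot)$ refer to an arbitrary but fixed fundamental symmetry. Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $A$ be a bounded non-negative operator in a Krein space $(\calK,[\cdot\,,\cdot])$, let $C$ be compact, and put $B=A+C$ and $M=\|A\|+\|B\|$.
\begin{enumerate}
\item[{\rm (i)}] If $B$ is non-negative, there are extended enumerations $(\alpha_n)$ for $A$ and $(\beta_n)$ for $B$ such that, with $c=1$,
\begin{equation}\label{e:maj}
\sum_{n\in F}|\vphi(\beta_n)-\vphi(\alpha_n)|\le cM\sum_{j=1}^{\#F}s_j(C)\qquad\text{for all finite }F\subset\N.
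\end{equation}
\item[{\rm (ii)}] If $B$ is selfadjoint in $(\calK,[\cdot\,,\cdot])$, the same holds with $c=54$.
\item[{\rm (iii)}] If $C\in\frakS_p$ is arbitrary and $1<p<\infty$, there are extended enumerations such that
\begin{equation}\label{e:lp}
\Big(\sum_n|\vphi(\beta_n)-\vphi(\alpha_n)|^p\Big)^{1/p}\le cM\|C\|_p,
\end{equation}
where $c=c_p$ depends only on $p$.
\end{enumerate}
\end{theorem}

The inequalities \eqref{e:maj} express a weak majorization. Hence in cases (i) and (ii) a single pair of enumerations satisfies \eqref{e:lp} for all $1\le p<\infty$, with $c=1$ and $c=54$, respectively, and also the corresponding estimate for every symmetric norm. By \eqref{e:phi} below, \eqref{e:lp} implies
\begin{equation}\label{e:weight}
\big((|\alpha_n|+|\beta_n|)(\beta_n-\alpha_n)\big)\in\ell^p\qquad\text{and}\qquad(\beta_n-\alpha_n)\in\ell^{2p}.
\end{equation}
Away from zero the weight plays no role, and the conclusion of \cite{blp} follows for every selfadjoint perturbation.

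\begin{corollary}\label{c:local}
Let $A$ be bounded and non-negative, let $C\in\frakS_p$, $1\le p<\infty$, be selfadjoint in $(\calK,[\cdot\,,\cdot])$, and let $\Delta$ be a finite union of open intervals with $0\notin\ol\Delta$. If $\ol\Delta$ contains a boundary point of $\sess(A)$ in $\R$, then $A$ and $B=A+C$ have extended enumerations of discrete eigenvalues in $\Delta$ whose difference is in $\ell^p$. Otherwise both operators have only finitely many discrete eigenvalues in $\Delta$.
\end{corollary}

Theorem~\ref{t:main} covers exactly the cases in which the conclusion is true. The $\ell^p$-property fails for $p=1$ and a non-selfadjoint $C$ of rank one, and it fails for $p<1$ even if $C$ is non-negative. Neither the weight nor the exponent $2p$ in \eqref{e:weight} can be improved, even for the perturbations admitted in \cite{blp}. The constant in (i) is optimal. We do not determine the best constants in (ii) and (iii).

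We first prove estimates in finite dimensions which do not depend on the dimension, and then pass to the limit. For (i) we differentiate eigenvalues along the segment from $A$ to $B$, as in \cite{k87,blp}. The function $\vphi$ compensates exactly for the growth of the normalized eigenvectors near zero, so no bounds on spectral projections are needed. Related matrix estimates, involving $|C|^{1/2}$ or condition numbers, are known for symplectic eigenvalues \cite{bj,isw}. For (ii) we count eigenvalues by inertia, as in the variational theory of indefinite pencils (cf.\ \cite{by}), and split the perturbation as in the proof of Lidskii's theorem by Li and Mathias \cite{lm}. For (iii) a similarity transformation leads to a Hilbert space problem, for which we prove a weighted form of the triangularization argument of Kahan, Gil' and Hansmann \cite{kah,g10,h13}.

The note is organized as follows. Section~2 fixes notation and collects the standard facts that we use. In Section~3 we prove the finite-dimensional estimates in Lemmas~\ref{l:pos}--\ref{l:fin} and then deduce Theorem~\ref{t:main} and Corollary~\ref{c:local}. Section~4 contains the examples on optimality.

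\section{Preliminaries on non-negative operators and Schatten norms}

Let $J$ be the fixed fundamental symmetry, let $\calK_\pm=\ker(J\mp I)$, and let $(\cdot\,,\cdot)=[J\cdot\,,\cdot]$ be the associated Hilbert space scalar product; see \cite{ai} for background. Orthogonality, the adjoint ${}^*$ and operator inequalities refer to $(\cdot\,,\cdot)$. We call $X$ {\it Hermitian} if $X=X^*$, and then $X=X_+-X_-$ is its decomposition into positive and negative parts. The words {\it selfadjoint} and {\it non-negative}, applied to operators, refer to $[\cdot\,,\cdot]$. Thus $B$ is selfadjoint if $JB$ is Hermitian, and $A$ is non-negative if $JA\ge0$. The essential spectrum $\sess(A)$ is the set of all $\la$ for which $A-\la$ is not Fredholm.

For a bounded non-negative operator $A$ we put
$$
S:=JA,\qquad Y:=S^{1/2},\qquad H:=YJY.
$$
Then $A=(JY)Y$, and the Hermitian operator $H$ is the product of the same factors in reverse order. Hence $A$ and $H$ have the same spectrum and the same essential spectrum outside zero, and
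\begin{equation}\label{e:res}
(A-\la)^{-1}=\la^{-1}\big(JY(H-\la)^{-1}Y-I\big),\qquad\la\in\rho(H)\setminus\{0\};
\end{equation}
cf.\ \cite[Section~3]{bpt26}. In particular, $\sigma(A)\subset\R$. If $B-A$ is compact, then $\sess(B)=\sess(A)$. This set has a connected complement in $\C$, so the rest of $\sigma(B)$ consists of discrete eigenvalues.

We write $\|X\|_{(k)}:=s_1(X)+\dots+s_k(X)$ for the Ky Fan norms. For orthonormal vectors $u_1,\dots,u_k$ and $p\ge1$ one has (see \cite{bh})
\begin{equation}\label{e:diag}
\sum_{j=1}^k|(Xu_j,u_j)|\le\|X\|_{(k)},\qquad\sum_{j=1}^k|(Xu_j,u_j)|^p\le\|X\|_p^p.
\end{equation}
For a square matrix $X$ let $X_d$ be its diagonal part and $X_l$ its strictly lower triangular part. By Macaev's theorem \cite[Chapter~III]{gk}, for $1<p<\infty$ there is a constant $\kappa_p$, independent of the size of the matrix, such that
\begin{equation}\label{e:mac}
\|X_l\|_p\le\kappa_p\|X\|_p.
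\end{equation}
We also use Rellich's theorem \cite[Section~II.6]{k}: a real-analytic family of Hermitian matrices on an interval has real-analytic eigenvalues and a corresponding real-analytic orthonormal basis of eigenvectors.

Finally,
\begin{equation}\label{e:phi}
\tfrac12(|z|+|w|)|z-w|\le|\vphi(z)-\vphi(w)|\le(|z|+|w|)|z-w|,\qquad z,w\in\C.
\end{equation}
Indeed, $2(\vphi(z)-\vphi(w))=(|z|+|w|)(z-w)+(|z|-|w|)(z+w)$. This gives the upper bound. The lower bound follows on multiplying by $\ol{z-w}$ and taking real parts.

\section{Proof of Theorem 1.1}

Up to and including Lemma~\ref{l:fin} we assume that $d:=\dim\calK<\infty$. An extended enumeration is then a list of the non-zero eigenvalues, filled up with infinitely many zeros. A pair of such lists will be called a {\it pairing}. Pairings can be composed, and the corresponding bounds add up by the triangle inequality. Apart from pairs $(0,0)$, a pairing is given by a bijection between two lists of length $2d$, each consisting of all eigenvalues and $d$ further zeros. There are only finitely many such bijections, and eigenvalues depend continuously on the operator. It therefore suffices to prove the existence of pairings satisfying \eqref{e:maj} or \eqref{e:lp} for a dense set of operators.

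For Hermitian $X$, $\la>0$ and $j\in\N$ we define
\begin{align*}
N^\pm_X(\la)&:=\#\{\text{eigenvalues of }X\mp\la J\text{ in }[0,\infty)\}-\dim\calK_\mp,\\
\gamma_j^\pm(X)&:=\sup\{\la>0:N_X^\pm(\la)\ge j\},
\end{align*}
where multiplicities are counted and $\sup\varnothing:=0$. We write $\gamma_\iota$ with $\iota=(j,\pm)$. Since $N_X^\pm(\la)=0$ for $\la>\|X\|$, we have $\gamma_\iota(X)\le\|X\|$. By the min-max principle,
\begin{equation}\label{e:mono}
X\le X'\quad\Longrightarrow\quad\gamma_\iota(X)\le\gamma_\iota(X').
\end{equation}

If $S\ge0$, then the non-zero numbers among the $\pm\gamma_j^\pm(S)$ are precisely the non-zero eigenvalues of $JS$, with multiplicities. To see this, let first $S$ be invertible. Then $H=S^{1/2}JS^{1/2}$ has $\dim\calK_-$ negative eigenvalues, and $S-\la J$ is congruent to $I-\la H^{-1}$. So $N_S^+(\la)$ is the number of eigenvalues of $JS$ in $[\la,\infty)$. For general $S\ge 0$ we have $N_S^+(\la)=N^+_{S+\delta}(\la)$ for small $\delta>0$. Hence $N_S^+(\la)$ lies between the numbers of eigenvalues of $JS$ in $(\la,\infty)$ and in $[\la,\infty)$, which proves the claim for the sign $+$. For the other sign replace $J$ by $-J$.

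The first lemma settles the case of two non-negative operators.

\begin{lemma}\label{l:pos}
Let $S,T\ge0$. For every set $F$ of $k$ indices we have
$$
\sum_{\iota\in F}\big|\gamma_\iota(T)^2-\gamma_\iota(S)^2\big|\le(\|S\|+\|T\|)\,\|T-S\|_{(k)}.
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $S$ and $T$ are invertible. Put $S_t=(1-t)S+tT$. The matrices $S_t^{1/2}JS_t^{1/2}$ are Hermitian, invertible and real-analytic in a neighbourhood of $[0,1]$. Let $\la_j(t)$ and $u_j(t)$ be their analytic eigenvalues and orthonormal eigenvectors, and put $x_j=S_t^{-1/2}u_j$. Then
$$
(S_t-\la_jJ)x_j=0,\qquad(Jx_j,x_j)=\la_j^{-1},\qquad\la_jx_j=JS_t^{1/2}u_j.
$$
We differentiate the first relation and take the scalar product with $x_j$. This gives $((T-S)x_j,x_j)=\la_j'/\la_j$, and hence
$$
(\la_j^2)'=2\la_j^2\big((T-S)x_j,x_j\big)=2\big(S_t^{1/2}J(T-S)JS_t^{1/2}u_j,u_j\big).
$$
The functions $t\mapsto\gamma_\iota(S_t)$ are continuous. Outside a finite set of points, those which do not vanish identically coincide locally with functions $|\la_j|$, and different indices $\iota$ correspond to different $j$. So \eqref{e:diag} yields
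$$
\sum_{\iota\in F}\Big|\frac{d}{dt}\gamma_\iota(S_t)^2\Big|\le2\big((1-t)\|S\|+t\|T\|\big)\|T-S\|_{(k)},
$$
and it remains to integrate over $[0,1]$.
\end{proof}

The next two lemmas prepare the selfadjoint case. We call a Hermitian $X$ {\it generic} if $JX$ is invertible and has $d$ distinct eigenvalues. The determinant and the discriminant of $JX$ are polynomials in $X$ which do not vanish identically. Hence generic operators are dense among the Hermitian ones.

\begin{lemma}\label{l:rest}
Let $X$ be generic. Then the non-zero numbers among the $\pm\gamma_j^\pm(X)$ are distinct eigenvalues of $JX$. Any $k$ of the remaining eigenvalues $z_1,\dots,z_k$ satisfy
\begin{equation}\label{e:rest}
\sum_{i=1}^k|z_i|^2\le2(\|X_+\|+\|X_-\|)\,\|X_-\|_{(k)}.
\end{equation}
\end{lemma}

\begin{proof}
Call an eigenvalue $z$ of $JX$ with eigenvector $x$ {\it exceptional} if $\Im z>0$, or if $z$ is real and $(Xx,x)<0$. For eigenvectors $x,y$ with eigenvalues $z,w$ we have $(Xx,y)=z[x,y]=\ol w[x,y]$, so $(Xx,y)=0$ unless $z=\ol w$. Let $\mathcal L$ be the span of the eigenvectors of $k$ exceptional eigenvalues $z_1,\dots,z_k$. It follows that $(X_+x,x)\le(X_-x,x)$ for $x\in\mathcal L$, and therefore
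$$
\|JXx\|^2=\|X_+x\|^2+\|X_-x\|^2\le(\|X_+\|+\|X_-\|)(X_-x,x),\qquad x\in\mathcal L.
$$
Choose an orthonormal basis $(e_i)$ of $\mathcal L$ in which $JX|_{\mathcal L}$ is triangular with diagonal $(z_i)$. Then $|z_i|\le\|JXe_i\|$. By \eqref{e:diag}, exceptional eigenvalues thus satisfy \eqref{e:rest} without the factor $2$.

Now let $\la$ decrease from $\infty$ to $0$. The function $N^+_X$ starts at $0$ and changes only at positive eigenvalues $\la_0$ of $JX$. If $x$ is a corresponding unit eigenvector, then $[x,x]\ne0$, because $\la_0$ is algebraically simple. The eigenvalue of $X-\la J$ which vanishes at $\la_0$ is simple and has derivative $-[x,x]$ there. So $N_X^+$ steps down by one if $\la_0$ is exceptional, and up by one otherwise. If $\gamma_j^+(X)\neq0$, it is the point at which $N_X^+$ reaches the level $j$ for the first time. This proves the first assertion for the sign $+$.

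Every other upward step, say from $m-1$ to $m$, is preceded by a downward step from $m$ to $m-1$, and we assign to it the last such step. This assignment is injective. We argue in the same way on the negative half-line, with $-J$ in place of $J$, and we assign to each eigenvalue in the lower half-plane its complex conjugate. In this way the remaining eigenvalues which are not exceptional are mapped injectively to exceptional eigenvalues of at least the same modulus. This gives \eqref{e:rest}.
\end{proof}

\begin{lemma}\label{l:down}
Let $S,V\ge0$ and $\|S\|,\|V\|\le m$, where $m>0$. For every set $F$ of $k$ indices we have
$$
\sum_{\iota\in F}\big(\gamma_\iota(S)^2-\gamma_\iota(S-V)^2\big)\le48\,m\,\|V\|_{(k)}.
$$
\end{lemma}

\begin{proof}
All terms are non-negative by \eqref{e:mono}. We proceed in three steps.

\medskip\noindent
{\bf 1.} We show that for every $W\ge0$
\begin{equation}\label{e:trace}
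\sum_{\iota}\big(\gamma_\iota(S)^2-\gamma_\iota(S-W)^2\big)\le(4\|S\|+2\|W\|)\tr W,
\end{equation}
where the sum is over all indices. The left hand side increases with $W$, and $W$ is a limit of operators $W'\ge W$ for which $S-W'$ is generic. So we may assume that $X=S-W$ is generic. Let $z_i$ be the remaining eigenvalues from Lemma~\ref{l:rest}. The left hand side of \eqref{e:trace} equals
$$
\tr(JS)^2-\tr(JX)^2+\sum_iz_i^2=2\tr(JSJW)-\tr(JWJW)+\sum_iz_i^2.
$$
Here $\tr(JSJW)\le\|S\|\tr W$ and $\tr(JWJW)\ge0$. From $-W\le X\le S$ we get $\|X_+\|\le\|S\|$, $\|X_-\|\le\|W\|$ and $\tr X_-\le\tr W$. Now \eqref{e:trace} follows from \eqref{e:rest}.

\medskip\noindent
{\bf 2.} Let $W\ge0$ commute with $J$ and let $\tau\ge0$. We claim that
\begin{equation}\label{e:shift}
\gamma_\iota(S-W-\tau)^2\ge\gamma_\iota(S-2W)^2-7m\tau.
\end{equation}
By \eqref{e:mono} and symmetry we may assume that $\tau>0$ and $\iota=(j,+)$. It suffices to consider $\la>0$ with $N^+_{S-2W}(\la)\ge j$ and $\la^2\ge7m\tau$, and to show that $\gamma_\iota(S-W-\tau)^2\ge\la^2-7m\tau$. Note that $\la\le\gamma_\iota(S)\le m$. Choose $\theta\in(0,\frac15)$ with $\theta(1-\theta)=m\tau/\la^2$, and put
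$$
\veps:=\la\theta/m<\tfrac15,\qquad Z:=I+\veps J.
$$
Then $Z$ is Hermitian and invertible, and
$$
ZSZ\le\frac{S}{1-\theta}+\frac{\veps^2m}{\theta},\qquad ZWZ\ge(1-\veps)^2W,\qquad ZJZ=(1+\veps^2)J+2\veps.
$$
The first relation is the inequality $\|a+b\|^2\le\|a\|^2/(1-\theta)+\|b\|^2/\theta$ for $a=S^{1/2}x$ and $b=\veps S^{1/2}Jx$. We have $(1-\theta)(\veps^2m/\theta-2\veps\la)=-\tau$ and $2(1-\theta)(1-\veps)^2\ge2(4/5)^3>1$. Consequently,
$$
(1-\theta)\,Z(S-2W-\la J)Z\le S-W-\tau-\la'J,\qquad\la':=\la(1-\theta)(1+\veps^2).
$$
Sylvester's law of inertia and the min-max principle give $N^+_{S-W-\tau}(\la')\ge j$. Since $\la'^2\ge\la^2-2\theta\la^2\ge\la^2-3m\tau$, the claim follows.

\medskip\noindent
{\bf 3.} Put $\tau=s_k(V)$, $W_0=(V-\tau)_+$ and $W=W_0+JW_0J$. Then $W$ commutes with $J$, and
$$
V\le W+\tau,\qquad\|2W\|\le4m,\qquad\tr(2W)=4\tr W_0,\qquad\tr W_0+k\tau=\|V\|_{(k)}.
$$
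By \eqref{e:mono}, \eqref{e:shift} and \eqref{e:trace}, the sum in the lemma is at most
$$
\sum_{\iota}\big(\gamma_\iota(S)^2-\gamma_\iota(S-2W)^2\big)+7mk\tau\le48m\tr W_0+7mk\tau\le48m\|V\|_{(k)}.\qedhere
$$
\end{proof}

For arbitrary perturbations we need a weighted Hilbert space estimate. Its point is that $K$ itself enters only through the norm of $\frakS_{2p}$.

\begin{lemma}\label{l:tri}
Let $1<p<\infty$, let $H$ be Hermitian and let $K$ be arbitrary. The eigenvalues $h_j$ of $H$ and $\la_j$ of $H+K$ can be numbered so that
$$
\big\|\big(\vphi(\la_j)-\vphi(h_j)\big)\big\|_{\ell^p}\le\tilde c_p\big(\|KH\|_p+\|K\|_{2p}^2\big),
$$
where $\tilde c_p=(5+4\kappa_p+2\kappa_{2p})(1+2\kappa_{2p})$.
\end{lemma}

\begin{proof}
We may assume that $H+K$ is invertible. Choose an orthonormal basis in which $H+K$ is upper triangular with diagonal $\La=\operatorname{diag}(\la_1,\dots,\la_d)$, ordered so that $|\la_1|\ge\dots\ge|\la_d|$. Then $H_l=-K_l$ and $H_d=\La-K_d$. As $H$ is Hermitian, we obtain $\Im\La=\Im K_d$ and
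$$
\La=H+K_d+K_l+K_l^*,\qquad R:=H-\Re\La=-\Re K_d-K_l-K_l^*.
$$
By \eqref{e:diag}, \eqref{e:mac} and H\"older's inequality, $\|R\|_{2p}\le(1+2\kappa_{2p})\|K\|_{2p}$ and
$$
\big\|K|\La|\big\|_p=\|K\La\|_p\le\omega:=\|KH\|_p+(1+2\kappa_{2p})\|K\|_{2p}^2.
$$
Taking the diagonal and the lower triangular part of $K|\La|$ gives $\|K_d|\La|\|_p\le\omega$ and $\|K_l|\La|\|_p\le\kappa_p\omega$. For $i>j$ the ordering of the eigenvalues implies
$$
\frac{|\la_i|}{|\la_j|}=e^{-|\log|\la_i|-\log|\la_j||}=\int_\R|\la_i|^{\mathrm i\xi}|\la_j|^{-\mathrm i\xi}\,\frac{d\xi}{\pi(1+\xi^2)}.
$$
Hence $|\La|K_l$ is an average of the unitary conjugates $|\La|^{\mathrm i\xi}(K_l|\La|)|\La|^{-\mathrm i\xi}$. It follows that $\|K_l^*|\La|\|_p=\||\La|K_l\|_p\le\kappa_p\omega$, and so
$$
\|R\Re\La\|_p\le\big\|R|\La|\big\|_p\le(1+2\kappa_p)\omega.
$$

Let $\mu_j(t)$ and $u_j(t)$ be analytic eigenvalues and orthonormal eigenvectors of $\Re\La+tR$, numbered so that $\mu_j(0)=\Re\la_j$, and put $h_j=\mu_j(1)$. Then
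$$
|(\vphi\circ\mu_j)'(t)|=2|\mu_j|\,|(Ru_j,u_j)|=2\big|\big(R(\Re\La+tR)u_j,u_j\big)\big|.
$$
By \eqref{e:diag} and integration over $[0,1]$,
$$
\big\|\big(\vphi(h_j)-\vphi(\Re\la_j)\big)\big\|_{\ell^p}\le2\|R\Re\La\|_p+\|R\|_{2p}^2\le(3+4\kappa_p+2\kappa_{2p})\omega.
$$
Finally, \eqref{e:phi} gives $|\vphi(\la_j)-\vphi(\Re\la_j)|\le2|\la_j||\Im\la_j|\le2|(K\La)_{jj}|$, and the $\ell^p$-norm of the right hand side is at most $2\omega$.
\end{proof}

\begin{lemma}\label{l:fin}
Assertions {\rm (i)} and {\rm (ii)} of Theorem~{\rm\ref{t:main}} hold if $\dim\calK<\infty$. Assertion {\rm (iii)} holds with the right hand side $(2+6\tilde c_p)(\|A\|+\|C\|)\|C\|_p$.
\end{lemma}

\begin{proof}
Put $S=JA$ and $T=JB$. Assertion (i) is Lemma~\ref{l:pos}.

(ii) We may assume that $T$ is generic. We pair $\pm\gamma_j^\pm(S)$ with $\pm\gamma_j^\pm(T)$, and we pair $0$ with each remaining eigenvalue of $B$. From $T\ge T-S=JC$ we get
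\begin{equation}\label{e:Tminus}
\|T_-\|_{(k)}\le\|C\|_{(k)},\qquad\|T_+-S\|_{(k)}=\|JC+T_-\|_{(k)}\le2\|C\|_{(k)}.
\end{equation}
Apply Lemma~\ref{l:pos} to $S$ and $T_+$, and Lemma~\ref{l:down} to $T_+$ and $V=T_-$. Thus any $k$ pairs of the first kind contribute at most $(2M+48\|B\|)\|C\|_{(k)}$ to the sum in \eqref{e:maj}. By Lemma~\ref{l:rest}, any $k$ pairs of the second kind contribute at most $4\|B\|\|C\|_{(k)}$. This gives \eqref{e:maj} with $c=54$.

(iii) We may assume that $S$ is invertible. Let $C=UD$ be a polar decomposition, $D=(C^*C)^{1/2}$, and put $G=S+D$ and $m=\|A\|+\|C\|$. Then $\|G\|\le m$ and $\|D^{1/2}G^{-1/2}\|\le1$. By (i), there is a pairing of $A$ and $JG$ for which the left hand side of \eqref{e:lp} is at most $2m\|C\|_p$. Since $B=JG+(U-J)D$, the operators $JG$ and $B$ are similar to $H$ and $H+K$, respectively, where
$$
H=G^{1/2}JG^{1/2},\qquad K=G^{1/2}(U-J)DG^{-1/2}.
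$$
We have $KH=G^{1/2}(U-J)DJG^{1/2}$, and therefore
$$
\|KH\|_p\le2m\|C\|_p,\qquad\|K\|_{2p}^2\le4m\|D^{1/2}\|_{2p}^2=4m\|C\|_p.
$$
Lemma~\ref{l:tri} provides a pairing of $JG$ and $B$ with the bound $6\tilde c_pm\|C\|_p$. It remains to compose the two pairings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let now $\calK$ be arbitrary. We use the operators $S,Y,H$ from Section~2, denote the spectral measure of $H$ by $E$, and put
$$
\Xi:=\sess(A)\cup\{0\}=\sess(B)\cup\{0\}=\sess(H)\cup\{0\}.
$$

\medskip\noindent
{\it 1. Finite rank approximations:} Choose an increasing sequence of orthogonal projections $P_n$ of finite rank which commute with $J$ and satisfy
$$
C_n:=P_nCP_n\to C\ \text{ in norm},\qquad Y\ran P_n\subset\ran P_{n+1}.
$$
This is done inductively, by adjoining to $\ran P_n$ its image under $Y$ and the next Schmidt vectors of $C$, and passing to the $J$-invariant hull. Note that $s_j(C_n)\le s_j(C)$ for all $j$.

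The points of $\sigma(H)$ at distance greater than $1/n$ from $\Xi$ form a finite set $\sigma_n$ of discrete eigenvalues. Divide $\sigma(H)\setminus\sigma_n$ into finitely many Borel sets $\Omega$ of diameter at most $1/n$. Let $Q_n$ be the orthogonal projection onto the sum of $E(\sigma_n)\calK$ and the spaces $E(\Omega)Y\ran P_n$. Then $Q_n$ has finite rank and
\begin{equation}\label{e:QYP}
Q_nYP_n=YP_n.
\end{equation}
Moreover, $Q_n$ commutes with the operator obtained from $H$ by replacing it on each $E(\Omega)\calK$ with a constant from $\Omega$. This operator differs from $H$ by at most $1/n$. Hence
$$
H_n:=Q_nHQ_n+(I-Q_n)H(I-Q_n)\quad\text{satisfies}\quad\|H_n-H\|\le2/n.
$$
For the same reason, the spectrum of $Q_nHQ_n$ on the orthogonal complement of $E(\sigma_n)\calK$ lies within distance $2/n$ of $\Xi$. On $E(\sigma_n)\calK$ it coincides with $H$. We define
$$
A_n^0:=JYQ_nY,\qquad B_n^0:=A_n^0+C_n.
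$$
The operator $A_n^0$ is non-negative and $\|A_n^0\|\le\|A\|$.

\medskip\noindent
{\it 2. Norm bounds and non-negativity:} In this step let $B$ be selfadjoint, and put $T=JB$ and $T_n=JB_n^0=YQ_nY+JC_n$. Then $T_n$ is Hermitian and $T_n\le T+\|C_n-C\|$. We claim that
\begin{equation}\label{e:negpart}
\limsup_{n\to\infty}\|(T_n)_-\|\le\|T_-\|.
\end{equation}
The strong limit $P$ of the $P_n$ commutes with $J$ and $Y$, and $C=PCP$. Suppose that, along a subsequence, there are unit vectors $x_n$ with $(T_nx_n,x_n)\le-\eta<0$. We may assume that $x_n\to x$ weakly. As $C$ is compact, $(JC_nx_n,x_n)\to(JCPx,Px)$. For $v\in\bigcup_r\ran P_r$ and large $n$, \eqref{e:QYP} gives
$$
(Q_nYx_n,Yv)=(Yx_n,Yv)\to(Yx,Yv)=(YPx,Yv).
$$
Letting $v$ tend to $Px$, we infer that $\|YPx\|\le\liminf\|Q_nYx_n\|$. Thus $(TPx,Px)\le-\eta$, so $\eta\le\|T_-\|$. This proves \eqref{e:negpart}. In particular, $\limsup\|B_n^0\|\le\|B\|$.

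In case (i) put $\veps_n=\|(T_n)_-\|$, which tends to zero by \eqref{e:negpart}. In cases (ii) and (iii) put $\veps_n=0$. Define
$$
A_n:=A_n^0+\veps_nJ,\qquad B_n:=B_n^0+\veps_nJ=A_n+C_n.
$$
Then $A_n$ is non-negative, and $B_n$ is non-negative in case (i) and selfadjoint in case (ii). Let $\calK_n$ be a finite-dimensional $J$-invariant subspace containing $\ran P_n$ and $Y\ran Q_n$. It reduces $A_n$ and $B_n$, and on $\calK_n^\perp$ both operators equal $\veps_nJ$.

Lemma~\ref{l:fin} yields pairings $(\alpha^n_r,\beta^n_r)_{r\in\N}$ of $A_n|_{\calK_n}$ and $B_n|_{\calK_n}$. In cases (i) and (ii) they satisfy \eqref{e:maj} with $M+o(1)$ in place of $M$. In case (iii) they satisfy \eqref{e:lp} with $c_p=4+12\tilde c_p$, because $\|A_n\|+\|C_n\|\le\|A\|+\|C\|\le2M$.

\medskip\noindent
{\it 3. Convergence of the eigenvalues:} Let $z\in\C\setminus\Xi$. Let $\mathcal D$ be a closed disc centred at $z$ which is disjoint from $\Xi$ and contains no point of $\sigma(A)\cup\sigma(B)$ other than possibly $z$. We prove the following.
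\begin{quote}
$(*)$ For large $n$, the number of eigenvalues of $A_n$ in $\mathcal D$, counted with algebraic multiplicities, equals the algebraic multiplicity of $z$ for $A$ (which may be zero). The same holds for $B_n$ and $B$.
\end{quote}
Write $R$, $R_n^0$, $R_n$ for the resolvents of $A$, $A_n^0$, $A_n$ at $\la$. As in \eqref{e:res},
$$
R_n^0=\la^{-1}\big(JYQ_n(Q_nHQ_n-\la)^{-1}Q_nY-I\big).
$$
For large $n$, the functions $Q_n(Q_nHQ_n-\la)^{-1}Q_n$ and $(H-\la)^{-1}$ have the same singular part $E(\{z\})/(z-\la)$ in $\mathcal D$. So $A_n^0$ and $A$ have the same Riesz projection for $\mathcal D$.

All limits below are in norm and uniform in $\la\in\partial\mathcal D$. In the formula for $R_n^0$ we may replace $Q_nHQ_n$ by $H_n$. Hence $R_n^0$ is uniformly bounded for large $n$, and $R_n-R_n^0\to0$. Thus the Riesz projections of $A_n$ for $\mathcal D$ converge to that of $A$. Next, $Q_n$ commutes with $H_n$, and $P_nJYQ_n=P_nJY$ by \eqref{e:QYP}. Together with \eqref{e:QYP} and \eqref{e:res}, this gives
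$$
(R_n-R)P_n\to0,\qquad P_n(R_n-R)\to0.
$$
It follows that $R_nC_n\to RC$ and $R_nC_nR_n\to RCR$. Since $I+RC$ is invertible on $\partial\mathcal D$, we obtain $\partial\mathcal D\subset\rho(B_n)$ for large $n$, and
$$
(B_n-\la)^{-1}-R_n=-(I+R_nC_n)^{-1}R_nC_nR_n\to-(I+RC)^{-1}RCR=(B-\la)^{-1}-R.
$$
Integration over $\partial\mathcal D$ shows that the Riesz projections of $B_n$ converge to that of $B$. Projections at distance less than one have the same rank, so $(*)$ follows. As $\veps_n\to0$, the eigenvalues in $(*)$ belong to the restrictions to $\calK_n$.

\medskip\noindent
{\it 4. Passage to the limit:} Let $(a_i)$ and $(b_l)$ list the non-zero discrete eigenvalues of $A$ and $B$ with multiplicities. By $(*)$ we can choose indices $u_n(i)$, defined for large $n$ depending on $i$, with the following property. For each disc $\mathcal D$ as above and large $n$, the map $i\mapsto u_n(i)$ is a bijection from $\{i:a_i=z\}$ onto $\{r:\alpha_r^n\in\mathcal D\}$. In particular, $\alpha^n_{u_n(i)}\to a_i$. We choose indices $v_n(l)$ for $B$ in the same way.

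After passing to a diagonal subsequence, we may assume that all the bounded sequences $\beta^n_{u_n(i)}$ and $\alpha^n_{v_n(l)}$ converge. We may also assume that, for each $i$ and $l$, the equality $u_n(i)=v_n(l)$ either holds for all large $n$ or fails for all large $n$. In the first case we call $i$ and $l$ {\it linked}. Each index is linked to at most one other. Consider the pairs
$$
\big(a_i,\lim_n\beta^n_{u_n(i)}\big)\ \text{ for all }i,\qquad\big(\lim_n\alpha^n_{v_n(l)},b_l\big)\ \text{ for all unlinked }l.
$$
If $i$ is linked to $l$, its pair is $(a_i,b_l)$. If $i$ is unlinked, then $z=\lim_n\beta^n_{u_n(i)}$ lies in $\Xi$. Otherwise, for all large $n$, the index $u_n(i)$ would be one of the finitely many $v_n(l)$ with $b_l=z$. Likewise, $\lim_n\alpha^n_{v_n(l)}\in\Xi$ for unlinked $l$.

These pairs, filled up with $(0,0)$ if necessary, therefore form extended enumerations for $A$ and $B$. Any finitely many of the pairs displayed above are limits of pairs $(\alpha_r^n,\beta_r^n)$ with distinct indices $r$. So the estimates from step~2 pass to the limit, and \eqref{e:maj} and \eqref{e:lp} follow.
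\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:local}]
Real discrete eigenvalues can accumulate only at boundary points of $\sess(A)$ in $\R$. This gives the last assertion. So let $e_0\in\ol\Delta$ be such a boundary point, and put $r=\dist(0,\Delta)$.

Any $k$ non-real eigenvalues of $B$ satisfy $\sum_{i=1}^k|z_i|^2\le4\|B\|\|C\|_{(k)}$. In finite dimensions this follows from Lemma~\ref{l:rest}, \eqref{e:Tminus} and continuity, and in general from step~2 and $(*)$. Since $\|C\|_{(k)}/k\to0$, only finitely many non-real eigenvalues have modulus at least $r/2$.

Take the enumerations from Theorem~\ref{t:main}(ii), and keep only those pairs in which at least one entry is a discrete eigenvalue in $\Delta$. By \eqref{e:weight} their differences are in $\ell^p$. Consider a pair in which one entry $\la$ is a discrete eigenvalue in $\Delta$ and the other entry $\mu$ is not.

If $\mu$ is non-real, then $|\mu|\ge r/2$ or $|\la-\mu|\ge r/2$. This happens only finitely often, and we replace $\mu$ by $e_0$.

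If $\mu$ is real, it lies outside the component of $\Delta\setminus\sess(A)$ containing $\la$. We replace $\mu$ by the endpoint $e$ of this component which lies between $\la$ and $\mu$. This does not increase the difference. Either $e$ is a boundary point of $\sess(A)$ in $\ol\Delta$, or $e$ belongs to the finite set $\partial\Delta\setminus\sess(A)$. The discrete eigenvalues in $\Delta$ stay at a positive distance from the latter set. So the second case occurs only finitely often, and then we replace $e$ by $e_0$.

After adding pairs $(e_0,e_0)$ if necessary, we have the required enumerations.
\end{proof}

\section{Optimality of the estimates}

The first example concerns the weight and the constant.

\begin{example}
Let $\calK=\bigoplus_{n\in\N}\C^2$, let $0<\veps_n\le1$ with $(\veps_n)\in\ell^p$, and put
$$
J=\bigoplus_n\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A=\bigoplus_n\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad C=\bigoplus_n\veps_n\begin{pmatrix}0&1\\1&0\end{pmatrix}.
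$$
Then $A$ is non-negative and $\sigma(A)=\{0\}$, so every extended enumeration for $A$ vanishes identically. The operator $C\in\frakS_p$ is non-negative and injective and commutes with $J$. Hence it satisfies all assumptions made on $C$ in \cite{blp}. The eigenvalues of $B$ are $\pm\sqrt{\veps_n(1+\veps_n)}$. If $(\veps_n)$ lies in no $\ell^q$ with $q<p$, then $\big((|\alpha_n|+|\beta_n|)^\theta(\beta_n-\alpha_n)\big)\notin\ell^p$ for every $0\le\theta<1$, and $(\beta_n-\alpha_n)\notin\ell^q$ for every $q<2p$.

If instead $C=\bigoplus_n\left(\begin{smallmatrix}0&0\\ \veps_n&0\end{smallmatrix}\right)$ with $(\veps_n)\in\ell^1$, then $B$ is non-negative with eigenvalues $\pm\sqrt{\veps_n}$, and $M=2$. For $p=1$ and $c=1$, both sides of \eqref{e:lp} equal $2\sum_n\veps_n$. For every $p\geq1$ the constant $c=1$ is also attained by positive numbers $A$ and $B$ in $\calK=\C$.
\end{example}

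The other two examples show that the range of exponents cannot be enlarged, even if $J=I$.

\begin{example}
Let $(Vf)(x)=\int_0^xf(t)\,dt$ be the Volterra operator in $L^2(0,1)$. Then $\sigma(V)=\{0\}$, the operator $\Re V$ has rank one, and $\Im V$ has the eigenvalues $1/((2k+1)\pi)$, $k\in\mathbb Z$. Put
$$
A=I+\Im V\ge0,\qquad B=I-\mathrm iV=A-\mathrm i\Re V.
$$
As $\sigma(B)=\{1\}$, each eigenvalue $1+1/((2k+1)\pi)$ of $A$ must be paired with $0$ or $1$. Therefore $\sum_n|\vphi(\beta_n)-\vphi(\alpha_n)|=\infty$, although $B-A$ has rank one. So Theorem~\ref{t:main}(iii) fails for $p=1$.
\end{example}

\begin{example}
For $m\in\N$ let $n_m=2^{m^2}$ and $h_m=2^{-m-1}/n_m$. For $0\le j<n_m$ put $a_j=1+2^{-m}+2jh_m$ and $b_j=a_j+h_m$, and let $A_m=\operatorname{diag}(a_j)$. As these numbers interlace, there is a vector $v\in\C^{n_m}$ with
$$
|v_j|^2=-\prod_i(a_j-b_i)\Big/\prod_{i\ne j}(a_j-a_i).
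$$
With $C_m=vv^*$, the matrix $A_m+C_m$ has the eigenvalues $b_j$. Comparing traces gives $\|C_m\|=n_mh_m=2^{-m-1}$. Hence $A=\bigoplus_mA_m$ and $C=\bigoplus_mC_m$ are non-negative, and $C\in\frakS_p$ for all $p>0$. Each of the $n_m$ eigenvalues of $A_m+C_m$ exceeds $1$ and has distance $h_m$ from $\sigma(A)\cup\{0\}$. For $0<p<1$ and all extended enumerations we obtain
$$
\sum_n|\vphi(\beta_n)-\vphi(\alpha_n)|^p\ge\sum_mn_mh_m^p=\sum_m2^{(1-p)m^2-p(m+1)}=\infty.
$$
\end{example}

\end{document}
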